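\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}[1]{\mathcal{A}(\mathcal{D}_{#1})}
\newcommand{\Hardy}[1]{F^\infty(\mathcal{D}_{#1})}
\newcommand{\B}{\mathfrak{B}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Isomorphisms and isometries of domain algebras]{Ring isomorphisms and isometries of noncommutative domain algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
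Arias and Latr\'emoli\`ere classified Popescu's noncommutative domain algebras with polynomial symbols up to completely isometric isomorphism. We classify the domain algebras of arbitrary symbols, both as rings and as Banach spaces. Two of them are isomorphic as rings exactly when they are similar, and exactly when their weights are comparable after a permutation and rescaling of the variables. They are isometric as Banach spaces exactly when their symbols agree after such a change of variables. For a polynomial symbol $f$, a single irreducible factor of $1-f$ in the free algebra gives a complete invariant of the ring, and isomorphism is decided by finitely many equations. We end by proving both classifications for the Hardy algebras of polynomial symbols.
\end{abstract}

\maketitle

\section{Introduction}

Popescu \cite{Popescu10} attached a universal operator algebra, generated by weighted shifts on a Fock space, to each member of a large family of noncommutative domains. The completely isometric classification of these algebras was carried out, for polynomial symbols, by Arias and Latr\'emoli\`ere \cite{AL1,AL2,AL3}. This paper solves the classification problem for all symbols when only the ring structure is given, and also when only the Banach space structure is given.

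\bigskip We first fix notation. Let $\mathbb{F}_n^+$ be the set of words in the letters $1,\ldots,n$, including the empty word $\emptyset$. For $\alpha=i_1\cdots i_k$ and a tuple $x$ of scalars, operators or indeterminates, put $|\alpha|=k$ and $x_\alpha=x_{i_1}\cdots x_{i_k}$. A \emph{symbol}, or regular positive free power series, is a formal series $f=\sum_{\alpha\in\mathbb{F}_n^+}a_\alpha X_\alpha$ with
\[
a_\emptyset=0,\qquad a_1,\ldots,a_n>0,\qquad a_\alpha\geq0,\qquad
\sup_{k\geq1}\Big(\sum_{|\alpha|=k}a_\alpha^2\Big)^{1/k}<\infty .
\]
Its \emph{weights} $b_\alpha>0$ are defined by $(1-f)^{-1}=\sum b_\alpha X_\alpha$. Thus $b_\alpha$ is the sum of the products $a_{\gamma_1}\cdots a_{\gamma_j}$ over all factorizations $\alpha=\gamma_1\cdots\gamma_j$ into nonempty words. We write $a^f_\alpha$ and $b^f_\alpha$ when several symbols are present. For a Hilbert space $\mathcal{H}$, set
\[
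\mathcal{D}_f(\mathcal{H})=\Big\{T\in\mathcal{B}(\mathcal{H})^n:\sum_\alpha a_\alpha T_\alpha T_\alpha^*\leq1\Big\}.
\]
The interior $\D^1_f$ of $\mathcal{D}_f(\C)$ is a bounded Reinhardt domain containing $0$.

Let $H_f$ be the Hilbert space of formal series $\xi=\sum\widehat\xi(\alpha)X_\alpha$ for which $\|\xi\|_2^2=\sum|\widehat\xi(\alpha)|^2/b_\alpha$ is finite, and let $W_i$ be left multiplication by $X_i$. In the orthonormal basis $(\sqrt{b_\alpha}X_\alpha)$, these are Popescu's weighted shifts. The \emph{domain algebra} $\A f$ is the norm closed unital algebra they generate, and the \emph{Hardy algebra} $\Hardy f$ is its weak operator closure. The symbol $X_1+\cdots+X_n$ gives the noncommutative disk algebra $\mathcal{A}_n$.

\begin{proposition}[Popescu \cite{Popescu10}]\label{universal}
The tuple $(W_1,\ldots,W_n)$ lies in $\mathcal{D}_f(H_f)$. For each $T\in\mathcal{D}_f(\mathcal{H})$, the assignment $W_i\mapsto T_i$ extends to a unital completely contractive homomorphism $\A f\to\mathcal{B}(\mathcal{H})$.
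\end{proposition}

In \cite{AL2}, Arias and Latr\'emoli\`ere treated polynomial symbols which are \emph{aspherical}, meaning that $\D^1_f$ is not a rescaled ball. Using Sunada's work \cite{Sunada}, they proved that completely isometric isomorphisms are then linear in the generators, and that one exists only if the symbols differ by a permutation and rescaling of the variables. In \cite{AL3} they extended the second conclusion to all polynomial symbols, by adapting the disk trick of \cite{DRS}. Popescu \cite{Popescu11} identified completely isometric isomorphism with free biholomorphic equivalence of the domains. An example in \cite{AL2} shows that completely bounded isomorphism is a strictly coarser relation, and to our knowledge it has not been classified.

\bigskip Here is an instance of what we prove. For $\frac12\leq s\leq1$, let
\begin{equation}\label{family}
f_s=\tfrac12(X_1+X_2+X_1^2+X_2^2)+sX_1X_2+(1-s)X_2X_1 .
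\end{equation}
All the $f_s$ agree on commuting variables, and the two endpoints appear as examples in \cite{AL2}. The algebra $\A{f_{1/2}}$ is similar to $\mathcal{A}_2$, but not isometric to it as a Banach space. No two of the algebras $\A{f_s}$ are isomorphic as rings.

\bigskip Several other works are close to ours. Popescu \cite{Popescu24} showed that two tuples of weighted shifts are jointly similar exactly when their weights are comparable; this covers similarities which match the generators. For unitarily invariant kernels in commuting variables, comparable weights appear in the isomorphism theorems of \cite{DHS,Hartz}. Bounded isomorphisms of algebras on noncommutative varieties are described by bi-Lipschitz maps between similarity envelopes in \cite{SSS,SSSS}. For homogeneous varieties, Scherer, Shalit, Shamovich and Suryawanshi \cite{SSSS} make these maps linear by a ``two-circle trick''. The variety parametrized by $(\sqrt{a_\alpha}X_\alpha)_\alpha$ is not homogeneous unless $f$ is linear. Finally, Ahmed, Das and Sahu \cite{ADS} classify the commutative multiplier algebras of polynomial symbols up to isometric isomorphism, using the conjugacy of maximal tori in compact groups.

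\bigskip We obtain four results. First, $\A f$ and $\A g$ are isomorphic as rings if and only if, after a permutation and rescaling of the variables, the ratios $b^f_\alpha/b^g_\alpha$ are bounded above and away from zero (Theorem \ref{ring}). This also settles the classifications up to bounded isomorphism, completely bounded isomorphism and similarity. Second, the conclusion of \cite{AL3} holds for all symbols as soon as the algebras are isometric as Banach spaces (Theorem \ref{isometric}), and the linearity theorem of \cite{AL2} holds for all nonlinear polynomial symbols (Theorem \ref{rigid}). Third, for polynomial symbols, the ring is classified by one irreducible factor of $1-f$, and there is a finite test for isomorphism (Theorem \ref{factor}). Fourth, the Hardy algebras of polynomial symbols are classified in the same way, with no continuity assumption (Theorem \ref{hardy}).

\section{Noncommutative domain algebras as rings}

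In this section, $f$ and $g$ are arbitrary symbols, in $n$ and $m$ variables respectively.

\begin{definition}
For a permutation $\sigma$ of the letters and $\lambda\in(0,\infty)^m$, let $g^{\sigma,\lambda}$ be the symbol with coefficients $\lambda_\alpha a^g_{\sigma(\alpha)}$, where $\sigma$ acts letter by letter. Its weights are $\lambda_\alpha b^g_{\sigma(\alpha)}$. Suppose that $n=m$. We say that $f$ and $g$ are:
\begin{itemize}
\item \emph{permutation-rescaling equivalent} if $f=g^{\sigma,\lambda}$ for some $\sigma,\lambda$;
\item \emph{comparable} if $C^{-1}b^f_\alpha\leq b^g_\alpha\leq Cb^f_\alpha$ for some $C$ and all $\alpha$;
\item \emph{weakly equivalent} if $f$ is comparable to some $g^{\sigma,\lambda}$.
\end{itemize}
\end{definition}

\begin{observation}\label{easy}
If $f$ is comparable to $g^{\sigma,\lambda}$, then $VX_\alpha=\lambda_\alpha^{-1/2}X_{\sigma(\alpha)}$ defines a bounded invertible operator $V:H_f\to H_g$ with $VW_i^fV^{-1}=\lambda_i^{-1/2}W^g_{\sigma(i)}$. Conjugation by $V$ therefore carries $\A f$ onto $\A g$ and $\Hardy f$ onto $\Hardy g$. If $f=g^{\sigma,\lambda}$, then $V$ is unitary.
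\end{observation}

For the converse we need three classical facts about Lie groups.

\begin{theorem}\label{lie}\leavevmode
\begin{enumerate}
\item (H. Cartan; see \cite[Chapter 9]{Narasimhan}.) The group $\Aut(D)$ of a bounded domain $D\subset\C^n$ is a Lie group in the compact-open topology.
\item (Yamabe; see \cite[Chapter 9]{HN}.) An arcwise connected subgroup $\Gamma$ of a Lie group $G$ is a connected immersed Lie subgroup. A smooth map into $G$ with values in $\Gamma$ is smooth as a map into $\Gamma$.
\item (E. Cartan, Malcev, Iwasawa; see \cite[Chapter 14]{HN}.) In a connected Lie group, every compact subgroup lies in a maximal one, and the maximal compact subgroups are conjugate. Hence so are the maximal tori.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{ring} has three steps.
\begin{enumerate}
\item Up to complex conjugation, a ring isomorphism is linear and bounded, and it induces a biholomorphism $\D^1_g\to\D^1_f$.
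\item By composing the isomorphism, its inverse, and rotations of the variables, we arrange that this biholomorphism only permutes and rescales coordinates.
\item The lowest order term in the image of each monomial then compares the weights.
\end{enumerate}

We begin with some basic properties. The notation $\B_f$ stands for either $\A f$ or $\Hardy f$.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item Each $h\in\B_f$ is left multiplication by the series $h1\in H_f$, with which we identify it. We have $\|h\|_2\leq\|h\|$ and $\|X_\alpha\|=\|X_\alpha\|_2=b_\alpha^{-1/2}$.
\item The algebra $\B_f$ has no zero divisors and is semisimple.
\item For $z\in\D^1_f$, the formula $\chi_z(h)=\sum\widehat h(\alpha)z_\alpha$ defines a character of $\B_f$, and $\chi_z(h)$ is holomorphic in $z$.
\item For $t\in\T^n$, the substitution $X_i\mapsto t_iX_i$ defines an isometric automorphism $\Lambda_t$ of $\B_f$, with $\chi_z\circ\Lambda_t=\chi_{tz}$. Conjugation of the coefficients is a ring automorphism of $\B_f$.
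\end{enumerate}
\end{lemma}

\begin{proof}
(1) Concatenating factorizations gives
\begin{equation}\label{super}
b_{\alpha\beta}\geq b_\alpha b_\beta .
\end{equation}
So left and right multiplication by $X_\alpha$ have norm $b_\alpha^{-1/2}$, attained at $1$. Each $h\in\B_f$ commutes with right multiplications, so $h\xi=(h1)\xi$ for polynomials $\xi$. This extends to all $\xi\in H_f$ by continuity of the coefficients.

(2) The ring of formal series has no zero divisors. Choose $M$ with $a_\alpha\leq M^{|\alpha|}$ for all $\alpha$, so that $b_\alpha\leq(2M)^{|\alpha|}$. Let $h\neq0$, and let $\alpha$ be a shortest word with $\widehat h(\alpha)\neq0$. The coefficient of $X_\alpha^j$ in $h^j$ is $\widehat h(\alpha)^j$. Hence $\|h^j\|^{1/j}\geq|\widehat h(\alpha)|(2M)^{-|\alpha|/2}$ for all $j$. There are thus no nonzero quasinilpotent elements, and the radical is zero.

(3) Since $rz\in\mathcal{D}_f(\C)$ for some $r>1$, we have $\sum a_\alpha|z_\alpha|^2<1$, and so $\sum b_\alpha|z_\alpha|^2<\infty$. By the Cauchy--Schwarz inequality, the power series $\chi_z(h)$ converges absolutely on $\D^1_f$. Both claims follow.

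(4) The two maps are implemented by a unitary and an antiunitary operator on $H_f$, respectively.
\end{proof}

A semisimple Banach algebra has only one complete algebra norm, up to equivalence \cite{Johnson}. Therefore every linear isomorphism or anti-isomorphism $\Phi:\B_f\to\B_g$ is bounded, and so is its inverse. We say that $\Phi$ has the \emph{dual map} $\varphi$ if $n=m$ and $\varphi:\D^1_g\to\D^1_f$ is a biholomorphism with $\chi_z\circ\Phi=\chi_{\varphi(z)}$ for all $z\in\D^1_g$. Dual maps were introduced in \cite{AL1}.

\begin{lemma}\label{dual}
Every linear isomorphism or anti-isomorphism $\Phi:\A f\to\A g$ has a dual map.
\end{lemma}

\begin{proof}
A character $\chi$ is completely contractive. Applying it to finite rows $(\sqrt{a_\alpha}X_\alpha)_\alpha$ shows that $(\chi(X_i))_i\in\mathcal{D}_f(\C)$. With Proposition \ref{universal}, this identifies the characters of $\A f$ with the points of $\mathcal{D}_f(\C)$. Composition with $\Phi$ is thus a bijection $\varphi:\mathcal{D}_g(\C)\to\mathcal{D}_f(\C)$. Its coordinates are the Gelfand transforms of the $\Phi(X_i)$, which are uniform limits of polynomials, and the same holds for $\varphi^{-1}$. By invariance of domain, $n=m$ and $\varphi$ maps interior onto interior.
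\end{proof}

The next lemma is in the spirit of Bers \cite{Bers}.

\begin{lemma}\label{linear}
Every ring isomorphism $\Phi:\B_f\to\B_g$ is linear or conjugate linear.
\end{lemma}

\begin{proof}
As $\B_g$ has no zero divisors, $\Phi(i)=\pm i$. Composing with conjugation if necessary, we assume that $\Phi$ fixes $\mathbb{Q}(i)$. We claim that $h=\Phi(c)$ is a scalar for each $c\in\C\setminus\mathbb{Q}(i)$.

Suppose that $m\geq2$. Given a nonempty word $\alpha$, choose a letter $j$ other than its first letter. Since $h$ is central, $hX_j=X_jh$, and the coefficients of $X_\alpha X_j$ give $\widehat h(\alpha)=0$. Suppose that $m=1$. Since $h-q$ is invertible for all $q\in\mathbb{Q}(i)$, the holomorphic function $z\mapsto\chi_z(h)$ omits a dense set. It is therefore constant, and again $h$ is a scalar.

For small $|c|$, the element $X_1-c$ is annihilated by a character. Then $\Phi(X_1)-\Phi(c)$ is not invertible, so $|\Phi(c)|\leq\|\Phi(X_1)\|$. An additive map of $\C$ which is bounded near $0$ is continuous. Hence $\Phi(c)=c$ for all $c\in\C$.
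\end{proof}

Conjugacy of tori is a standard route to Sunada's equivalence theorem for Reinhardt domains \cite{Sunada,Shimizu}. We need the conjugating map to lie in the group generated by the two tori, because these maps lift to the algebras. The following lemma takes the place of the disk trick of \cite{DRS} and the two-circle trick of \cite{SSSS}.

\begin{lemma}\label{tori}
Let $\varphi:D\to D'$ be a biholomorphism between bounded Reinhardt domains in $\C^n$ containing $0$. Let $\mathsf{T}\subset\Aut(D)$ and $\mathsf{T}'\subset\Aut(D')$ be the groups of coordinate rotations, and let $\Gamma$ be the group generated algebraically by $\mathsf{T}$ and $\varphi^{-1}\mathsf{T}'\varphi$. There are $\theta\in\Gamma$, a permutation $\sigma$ and nonzero scalars $c_i$ such that
\[
\varphi\circ\theta(z)=(c_1z_{\sigma(1)},\ldots,c_nz_{\sigma(n)}).
\]
\end{lemma}

\begin{proof}
The group $\Gamma$ is arcwise connected. By Theorem \ref{lie}, it is a connected Lie group in which $\mathsf{T}$ and $\varphi^{-1}\mathsf{T}'\varphi$ are tori. An automorphism of $D$ commuting with $\mathsf{T}$ is a diagonal linear map, as its Taylor series shows. Its eigenvalues have modulus one because $D$ is bounded, so it belongs to $\mathsf{T}$. The same applies to $\mathsf{T}'$. Both tori are therefore maximal in $\Gamma$, and $\theta\mathsf{T}\theta^{-1}=\varphi^{-1}\mathsf{T}'\varphi$ for some $\theta\in\Gamma$.

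Put $\psi=\varphi\circ\theta$, so that $\psi\mathsf{T}\psi^{-1}=\mathsf{T}'$. There are then characters $\tau_i$ of $\T^n$ with $\psi_i(tz)=\tau_i(t)\psi_i(z)$. Distinct monomials give distinct characters, so the Taylor series of each $\psi_i$ has a single term. Since $\psi'(0)$ is invertible, these terms have degree one and involve distinct variables.
\end{proof}

\begin{proposition}\label{straighten}
Let $\Phi:\B_f\to\B_g$ be a linear isomorphism or anti-isomorphism with a dual map. There is a finite product $\Theta$ of automorphisms of $\B_g$ of the forms $\Lambda_t$ and $\Phi\Lambda_t\Phi^{-1}$ such that $\Psi=\Theta\Phi$ has a dual map of the form $z\mapsto(c_iz_{\sigma(i)})_i$. If $\Phi$ is an isomorphism and $\lambda_i=|c_i|^{-2}$, then for all $\alpha$,
\begin{equation}\label{compare}
\|\Psi\|^{-2}\,b^f_\alpha\leq\lambda_\alpha b^g_{\sigma(\alpha)}\leq\|\Psi^{-1}\|^2\,b^f_\alpha .
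\end{equation}
\end{proposition}

\begin{proof}
Let $\varphi$ be the dual map of $\Phi$. The dual maps of $\Lambda_t$ and $\Phi\Lambda_t\Phi^{-1}$ are $z\mapsto tz$ and $z\mapsto\varphi^{-1}(t\varphi(z))$. So the map $\theta$ of Lemma \ref{tori} is dual to a product $\Theta$ of the stated kind, and $\varphi\circ\theta$ is dual to $\Psi=\Theta\Phi$.

The constant and linear terms of a series $h$ are those of the function $z\mapsto\chi_z(h)$. Hence, modulo terms of degree at least two,
\[
\Psi(X_i)\equiv c_iX_{\sigma(i)},\qquad\Psi^{-1}(X_{\sigma(i)})\equiv c_i^{-1}X_i .
\]
If $\Psi$ is multiplicative, the coefficient of $X_{\sigma(\alpha)}$ in $\Psi(X_\alpha)$ is therefore $c_\alpha$. By Lemma \ref{basic},
\[
\frac{|c_\alpha|^2}{b^g_{\sigma(\alpha)}}\leq\|\Psi(X_\alpha)\|^2\leq\frac{\|\Psi\|^2}{b^f_\alpha}.
\]
This is the first inequality in \eqref{compare}. The same argument for $\Psi^{-1}$ gives the second.
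\end{proof}

\begin{theorem}\label{ring}
For arbitrary symbols $f$ and $g$, in $n$ and $m$ variables, the following are equivalent:
\begin{enumerate}
\item $\A f$ and $\A g$ are isomorphic as rings;
\item there is a completely bounded algebra isomorphism $\A f\to\A g$ with completely bounded inverse;
\item $V\A fV^{-1}=\A g$ for a bounded invertible operator $V:H_f\to H_g$;
\item $n=m$, and $f$ and $g$ are weakly equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
Observation \ref{easy} gives (4)$\Rightarrow$(3), and (3)$\Rightarrow$(2)$\Rightarrow$(1) is clear. Assume (1). By Lemmas \ref{linear} and \ref{basic}(4) there is a linear isomorphism. It has a dual map by Lemma \ref{dual}, and \eqref{compare} gives (4).
\end{proof}

\begin{corollary}
The rings $\A f$ and $\A g$ are Morita equivalent if and only if $f$ and $g$ are weakly equivalent.
\end{corollary}

\begin{proof}
If they are Morita equivalent, then $\A g\cong eM_k(\A f)e$ for some $k$ and some idempotent $e$. The contractive endomorphisms $X_i\mapsto rX_i$, $0\leq r\leq1$, depend continuously on $r$ at each element, so they give a path of idempotents from $e$ to a scalar matrix. Homotopic idempotents in a Banach algebra are similar. Hence $\A g\cong M_l(\A f)$ for some $l\geq1$, and $l=1$ because $\A g$ has no zero divisors. Theorem \ref{ring} now gives both directions.
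\end{proof}

\begin{example}
Define $f_s$ by \eqref{family} for $0\leq s\leq1$. The weight of the word $i^k$ depends on neither $s$ nor $i$, so a weak equivalence between two of these symbols has $\lambda=(1,1)$. Exchanging the variables replaces $s$ by $1-s$. Let $u_k$ and $v_k$ be the weights of $(12)^k$ and $(12)^k1$, with $v_{-1}=0$. Splitting off the last factor gives $u_{k+1}=\frac12v_k+su_k$ and $v_k=\frac12u_k+(1-s)v_{k-1}$. Hence
\[
\sum_{k\geq0}u_kx^k=\frac{1-(1-s)x}{1-\frac54x+s(1-s)x^2}.
\]
The fraction is reduced, so the radius of convergence is a positive root of the denominator. This radius determines $s(1-s)$, and it is the same for comparable symbols. The rings $\A{f_s}$, $\frac12\leq s\leq1$, are therefore pairwise nonisomorphic.
\end{example}

\section{Noncommutative domain algebras as Banach spaces}

This section shows that the norm of $\A f$, without its product, determines $f$ up to permutation and rescaling. Isometries are complex linear. We use the following results.

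\begin{theorem}\label{jordan}\leavevmode
\begin{enumerate}
\item (Arazy and Solel \cite{AS}.) Let $J:A\to B$ be a surjective isometry between unital norm closed algebras of Hilbert space operators. Then $u=J(1)$ is a unitary with $u^*\in B$, and $x\mapsto u^*J(x)$ preserves the Jordan product $xy+yx$.
\item (Jacobson and Rickart \cite{JR}.) A Jordan homomorphism from a complex algebra into a complex algebra without zero divisors is a homomorphism or an anti-homomorphism.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{cartan}
Let $\Phi:\A f\to\A g$ be an isometric isomorphism or anti-isomorphism whose dual map $\varphi$ fixes $0$. Then each $\Phi(X_i)$ is a linear combination of $X_1,\ldots,X_n$.
\end{lemma}

\begin{proof}
The $W_i$ have orthogonal ranges, so $\|y\|=\|y\|_2$ for every linear form $y=\sum y_iX_i$. Let $Ly$ be the degree one part of $\Phi(y)$, and define $L'$ likewise from $\Phi^{-1}$. These maps are the transposes of $\varphi'(0)$ and $(\varphi^{-1})'(0)$, so they are inverse to each other. Both are contractive, hence isometric. Thus $\|Ly\|_2=\|y\|=\|\Phi(y)\|\geq\|\Phi(y)\|_2$, which forces $\Phi(y)=Ly$.
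\end{proof}

\begin{lemma}\label{noanti}
Every surjective isometry $J:\A f\to\A g$ is an algebra isomorphism multiplied by a scalar of modulus one.
\end{lemma}

\begin{proof}
Let $u=J(1)$. It preserves the space of series without constant term, so $u^*1\in\C1$. Since $u^*\in\A g$, Lemma \ref{basic}(1) shows that $u^*$ is a scalar. By Theorem \ref{jordan}, $\Phi=u^*J$ is an isomorphism or an anti-isomorphism, and $n=m$ by Lemma \ref{dual}. The two cases coincide when $n=1$.

Suppose that $n\geq2$ and that $\Phi$ is an anti-isomorphism. Proposition \ref{straighten} and Lemma \ref{cartan} give an isometric anti-isomorphism $\Psi$ with $\Psi(X_i)=Y_i$, where $Y_i=c_iX_{\sigma(i)}$. Put
\[
A=\|X_2\|^2=\|Y_2\|^2,\qquad B=\|X_1X_2\|^2=\|Y_2Y_1\|^2 .
\]
As $W_2$ and $W_1W_2$ have orthogonal ranges, $\|Y_2+Y_2Y_1\|^2=\|X_2+X_1X_2\|^2\leq A+B$. On the other hand, for $s>0$,
\[
(Y_2+Y_2Y_1)(1+sY_1)=Y_2+(1+s)Y_2Y_1+sY_2Y_1^2 .
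\]
Taking norms in $H_g$ gives $A+(1+s)^2B\leq(A+B)(1+s^2\|Y_1\|^2)$. This is false for small $s$.
\end{proof}

\begin{theorem}\label{isometric}
For arbitrary symbols $f$ and $g$, the Banach spaces $\A f$ and $\A g$ are isometric if and only if $f$ and $g$ are permutation-rescaling equivalent. In that case the algebras are unitarily equivalent.
\end{theorem}

\begin{proof}
If the spaces are isometric, Lemma \ref{noanti} provides an isometric isomorphism $\Phi$. The isomorphism $\Psi$ of Proposition \ref{straighten} is then isometric too. By \eqref{compare}, $f$ and $g^{\sigma,\lambda}$ have the same weights, so they are equal. The rest is Observation \ref{easy}.
\end{proof}

For polynomial symbols we can also describe each individual isometry. Write $z\bar w=(z_i\bar w_i)_i$, and for $z,w\in\D^1_f$ set
\[
d_f(z,w)=\sup\{|\chi_z(h)|:h\in\A f,\ \|h\|\leq1,\ \chi_w(h)=0\}.
\]
The next lemma is the usual two-point Pick formula.

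\begin{lemma}\label{pick}
If $f$ is a polynomial symbol, then
\[
1-d_f(z,w)^2=\frac{(1-f(z\bar z))(1-f(w\bar w))}{|1-f(z\bar w)|^2}.
\]
\end{lemma}

\begin{proof}
Call the right hand side $\kappa$. The vectors $k_z=\sum b_\alpha\bar z_\alpha X_\alpha$ satisfy $h^*k_z=\overline{\chi_z(h)}k_z$ and $\langle k_w,k_z\rangle=(1-f(z\bar w))^{-1}$. If $\|h\|\leq1$ and $\chi_w(h)=0$, then $|\chi_z(h)|\,\|k_z\|_2\leq\operatorname{dist}(k_z,\C k_w)$. This says that $|\chi_z(h)|^2\leq1-\kappa$.

For the reverse inequality, consider the finite row contraction $R=(\sqrt{a_\alpha}X_\alpha)_{a_\alpha>0}$ and the scalar row $y=\chi_w(R)$, which has norm less than one. The row
\[
M=(1-yy^*)^{1/2}(1-Ry^*)^{-1}(R-y)(I-y^*y)^{-1/2}
\]
has entries in $\A f$, and direct expansion gives
\[
1-MM^*=(1-yy^*)(1-Ry^*)^{-1}(1-RR^*)(1-yR^*)^{-1}\geq0 .
\]
We have $\chi_w(M)=0$. The same identity with $\chi_z(R)$ in place of $R$ gives $\|\chi_z(M)\|^2=1-\kappa$. Take $h=Me$ for a suitable scalar unit column $e$.
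\end{proof}

The following theorem is a free counterpart of the rigidity theorem in \cite{ADS}. It fails for $\mathcal{A}_n$, which has M\"obius automorphisms \cite{DP}.

\begin{theorem}\label{rigid}
Let $f$ be a polynomial symbol of degree at least two, and let $g$ be any symbol. Every surjective isometry $\A f\to\A g$ has the form $c\Phi$, where $|c|=1$ and $\Phi$ is an algebra isomorphism which is linear in the generators.
\end{theorem}

\begin{proof}
By Theorem \ref{isometric} and Observation \ref{easy} we may take $g=f$. Let $G$ be the group of dual maps of isometric automorphisms of $\A f$. By Lemmas \ref{cartan} and \ref{noanti}, it suffices to show that $G$ fixes $0$. If $f$ is aspherical, then all of $\Aut(\D^1_f)$ fixes $0$, by \cite{AL2}. So we may assume, after rescaling, that $\D^1_f$ is the unit ball.

In commuting variables we then have $1-f(t)=(1-\sum t_i)q(t)$ for a polynomial $q$ with $q(0)=1$. If $t_i\geq0$ and $\sum t_i=1$, then $q(t)=\frac{d}{dr}f(rt)|_{r=1}>0$. The group $G$ preserves $d_f$, and every automorphism of the ball preserves
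\begin{equation}\label{ball}
\frac{(1-\|z\|^2)(1-\|w\|^2)}{|1-\langle z,w\rangle|^2}.
\end{equation}
By Lemma \ref{pick}, $G$ therefore preserves $E(z,w)=q(z\bar z)q(w\bar w)/|q(z\bar w)|^2$.

Suppose that $\varphi\in G$ and $\varphi(0)\neq0$. The maps $s(z)=-z$ and $\varphi s\varphi^{-1}$ belong to $G$. They are the geodesic symmetries of the Bergman metric at $0$ and $\varphi(0)$, so their product translates the geodesic through these points. Hence there are $\theta_k\in G$ such that $\theta_k(0)$ converges to a unit vector $\zeta$. Invariance of \eqref{ball} gives $\langle\theta_k(z),\theta_k(0)\rangle\to1$, so $\theta_k(z)\to\zeta$ for each $z$. Therefore
\[
q(z\bar z)=E(z,0)=\lim_k E(\theta_k(z),\theta_k(0))=1 .
\]
Thus $f(t)=\sum t_i$. As the $a_\alpha$ are nonnegative, $f$ has degree one, a contradiction.
\end{proof}

\section{Classification of polynomial domain algebras by principal factors}

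Weak equivalence involves infinitely many weights. In this section $f$ and $g$ are polynomial symbols, and we express the relation through the symbols themselves.

Let $\Sigma_f=\{t\in(0,\infty)^n:f(t)=1\}$. For each nonzero $t\in[0,\infty)^n$, the function $r\mapsto1-f(rt)$ has exactly one positive zero. This zero is simple and depends continuously on $t$. In particular $\Sigma_f$ is connected, and we obtain the following.

\begin{observation}\label{onefactor}
If the function $1-f(t)$ on $\C^n$ is written as a product of polynomials, then one factor vanishes identically on $\Sigma_f$, and the others have no zero there.
\end{observation}

\begin{definition}
A nonconstant element of the free algebra $\C\langle X_1,\ldots,X_n\rangle$ is \emph{irreducible} if it is not a product of two nonconstant elements. Write $1-f=p_1\cdots p_s$ with each $p_j$ irreducible and $p_j(0)=1$. The factor which vanishes on $\Sigma_f$ is called a \emph{principal factor} of $f$.
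\end{definition}

Factorization in the free algebra is unique only up to the following relation, due to Cohn. Free polynomials $p$ and $q$ are \emph{stably associated} if $p\oplus I_k=U(q\oplus I_k)V$ for some $k$ and some matrices $U,V$ invertible over the free algebra. We call a tuple of square matrices \emph{irreducible} if it has no nontrivial common invariant subspace.

\begin{theorem}[Helton, Klep and Vol\v{c}i\v{c}]\label{hkv}\leavevmode
\begin{enumerate}
\item Let $p$ be an irreducible free polynomial and let $A$ be a nonzero irreducible $n$-tuple of matrices. For all large $k$, both $\det p(Z)$ and $\det(I-\sum A_i\otimes Z_i)$ are irreducible polynomials in the entries of $Z\in M_k(\C)^n$.
\item Two irreducible free polynomials are stably associated if and only if their determinants have the same zeros in $M_k(\C)^n$ for every $k$.
\item A nonzero free polynomial takes an invertible value at some tuple of matrices.
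\end{enumerate}
\end{theorem}

These are \cite[Theorem 3.4]{HKV1} and \cite[Lemma 2.2, Theorems 2.9 and 2.12]{HKV2}. By (1) and (2), irreducible $p$ and $q$ with constant term $1$ are stably associated exactly when $\det p(Z)=\det q(Z)$ for all $Z$; one passes from large sizes to small ones by padding with zeros. In that case $\deg p=\deg q$. Indeed, by (3) the top homogeneous part of $p$ is invertible at some $Z\in M_k(\C)^n$. Then $r\mapsto\det p(rZ)$ has degree $k\deg p$, so $\deg p\leq\deg q$, and the argument is symmetric.

\bigskip We connect the weights to the factors through a linear representation of $(1-f)^{-1}$, in the sense of \cite{BR}. Let $Q_f$ be the finite set of words $\beta$ such that $a_{\beta\delta}>0$ for some nonempty word $\delta$. Define $Q_f\times Q_f$ matrices $T_1,\ldots,T_n$ by
\[
T_i(\beta,\emptyset)=a_{\beta i},\qquad T_i(\beta,\beta i)=1\ \text{ if }\beta i\in Q_f,
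\]
with all other entries zero. Put $S=T_1+\cdots+T_n$.

\begin{lemma}\label{realization}
There are constants $K$ and $C$ such that:
\begin{enumerate}
\item $b_{\alpha\beta}\leq Kb_\alpha b_\beta$ for all words $\alpha,\beta$;
\item $T_\alpha(\emptyset,\emptyset)=b_\alpha$, and every entry of $T_\alpha$ is at most $Cb_\alpha$.
\end{enumerate}
Moreover, $S$ is primitive, and for every tuple $Z$ of square matrices,
\begin{equation}\label{det}
\det\Big(I-\sum T_i\otimes Z_i\Big)=\det(I-f(Z)).
\end{equation}
\end{lemma}

\begin{proof}
A factorization of $\alpha\beta$ either breaks between $\alpha$ and $\beta$, or has one factor which straddles that point. Hence
\[
b_{\alpha\beta}=b_\alpha b_\beta+\sum b_{\alpha'}a_{\gamma\delta}b_{\beta'},
\]
where the sum is over $\alpha=\alpha'\gamma$ and $\beta=\delta\beta'$ with $\gamma,\delta$ nonempty. By \eqref{super}, (1) holds with the finite constant $K=1+\sum_{\gamma,\delta\neq\emptyset}a_{\gamma\delta}/(b_\gamma b_\delta)$.

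View the nonzero entries of $T_i$ as weighted edges labelled $i$. A path from $\emptyset$ to $\emptyset$ labelled $\alpha$, cut at its returns to $\emptyset$, is a factorization of $\alpha$ into words in the support of $f$. So $T_\alpha(\emptyset,\emptyset)=b_\alpha$. Given $\beta,\gamma\in Q_f$, fix a nonempty $\delta$ with $a_{\gamma\delta}>0$. Then $T_\beta(\emptyset,\beta)=1$ and $T_\delta(\gamma,\emptyset)\geq a_{\gamma\delta}$, so
\[
a_{\gamma\delta}\,T_\alpha(\beta,\gamma)\leq b_{\beta\alpha\delta}\leq K^2b_\beta b_\delta\,b_\alpha .
\]
This proves (2). It also shows that the graph is strongly connected. Since there is a loop at $\emptyset$, the matrix $S$ is primitive.

Write $\sum T_i\otimes Z_i=N+F$, where $F$ consists of the block column indexed by $\emptyset$. The matrix $N$ is nilpotent, and the $(\emptyset,\beta)$ block of $(I-N)^{-1}$ is $Z_\beta$. So $(I-N)^{-1}F$ is supported in one block column, with diagonal block $\sum_{\beta,i}a_{\beta i}Z_\beta Z_i=f(Z)$. This gives \eqref{det}.
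\end{proof}

By the Perron--Frobenius theorem, the spectral radius $\rho$ of $S$ is an algebraically simple eigenvalue, and all other eigenvalues have smaller modulus. There are strictly positive left and right eigenvectors $\ell$ and $r$ with $\ell r=1$, and $(S/\rho)^k\to r\ell$. Define
\[
m_f(\alpha)=\ell\,T_\alpha\,r .
\]
By Lemma \ref{realization}(2), the ratio $m_f(\alpha)/b_\alpha$ is bounded above and away from zero.

Now put $T$ in block upper triangular form with irreducible diagonal blocks. By \eqref{det} and Observation \ref{onefactor}, exactly one diagonal block $P=P^f$ satisfies $\det(I-\sum t_iP_i)=0$ on $\Sigma_f$. By \eqref{det} again, $(\rho^{-1},\ldots,\rho^{-1})\in\Sigma_f$. So $\rho$ is an eigenvalue of $S_P=\sum P_i$, and the other diagonal blocks of $S$ have smaller spectral radius. Consequently $(S_P/\rho)^k$ converges to a rank one idempotent $vu$, with $v$ a column and $u$ a row, and
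\begin{equation}\label{trace}
m_f(\alpha)=\lim_k\frac{\tr(S^kT_\alpha)}{\rho^k}=\lim_k\frac{\tr(S_P^kP_\alpha)}{\tr(S_P^k)}=uP_\alpha v .
\end{equation}

\begin{lemma}\label{principal}
If $p$ is a principal factor of $f$, then $\det p(Z)=\det(I-\sum P_i\otimes Z_i)$ for all $Z$. In particular, $p$ is unique up to stable association.
\end{lemma}

\begin{proof}
By \eqref{det}, the right hand side divides $\prod_j\det p_j(Z)$. For matrices of large size, all these determinants are irreducible and equal $1$ at $Z=0$. So the right hand side equals $\det p_j(Z)$ for some $j$. Evaluating at $Z=(t_iI)_i$ with $t\in\Sigma_f$ shows that $p_j$ is the principal factor. Smaller sizes follow by padding with zeros.
\end{proof}

The next proof uses two known ideas. Comparable matrix products define the same ergodic measure, as in the theory of matrix equilibrium states \cite{Morris}. Minimal linear representations are unique and are determined by finitely many coefficients \cite{BR}.

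\begin{proposition}\label{comparable}
For polynomial symbols $f$ and $g$ in $n$ variables, the following are equivalent:
\begin{enumerate}
\item $f$ and $g$ are comparable;
\item $m_f(\alpha)=m_g(\alpha)$ for all $\alpha$;
\item $m_f(\alpha)=m_g(\alpha)$ whenever $|\alpha|<|Q_f|+|Q_g|$;
\item the tuples $P^f$ and $P^g$ are simultaneously similar;
\item the principal factors of $f$ and $g$ are stably associated.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)$\Leftrightarrow$(2). Condition (1) says that $m_f/m_g$ is bounded above and away from zero, so (2) implies it. Assume (1). Since $\sum_{|\alpha|=k}m_f(\alpha)=\rho_f^k$, the two symbols have the same $\rho$. Let $[\alpha]\subset\{1,\ldots,n\}^{\mathbb{N}}$ be the set of sequences beginning with $\alpha$. As $Sr=\rho r$ and $\ell S=\rho\ell$, the formula $\mu_f[\alpha]=\rho^{-|\alpha|}m_f(\alpha)$ defines a shift invariant probability measure. It is mixing, because
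\[
\sum_{|\gamma|=k}\mu_f[\alpha\gamma\beta]=\rho^{-|\alpha|-|\beta|}\,\ell\,T_\alpha(S/\rho)^kT_\beta\,r\longrightarrow\mu_f[\alpha]\,\mu_f[\beta].
\]
The same holds for $\mu_g$. By (1), $\mu_f$ is bounded by a multiple of $\mu_g$ on cylinders, hence on all Borel sets. Distinct ergodic probability measures are mutually singular \cite[Theorem 6.10]{Walters}. Therefore $\mu_f=\mu_g$, which is (2).

(2)$\Leftrightarrow$(3). Let $N=|Q_f|+|Q_g|$, and let $V_k\subset\C^N$ be spanned by the vectors $T^f_\alpha r_f\oplus T^g_\alpha r_g$ with $|\alpha|\leq k$. These spaces increase, and they remain constant once two consecutive ones agree. So they all lie in $V_{N-1}$. Condition (3) says that the functional $(\ell_f,-\ell_g)$ vanishes on $V_{N-1}$, and (2) says that it vanishes on every $V_k$.

(2)$\Rightarrow$(4). Let $h$ be a free polynomial. By irreducibility, $h(P^f)v_f=0$ if and only if $u_fP^f_\alpha h(P^f)v_f=0$ for all $\alpha$. By \eqref{trace}, this condition depends only on $m_f$. Hence $h(P^f)v_f\mapsto h(P^g)v_g$ is well defined and injective. By irreducibility it is everywhere defined and onto, and it intertwines the two tuples.

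(4)$\Rightarrow$(5). This follows from Lemma \ref{principal}.

(5)$\Rightarrow$(2). By Lemma \ref{principal}, $\det(I-x\sum P_i\otimes Z_i)$ is the same for $P=P^f$ and $P=P^g$. Expanding its logarithm in $x$ shows that, for each $k\geq1$, so is
\[
\tr\Big(\sum_iP_i\otimes Z_i\Big)^k=\sum_{|\beta|=k}\tr(P_\beta)\tr(Z_\beta).
\]
Given $\alpha=i_1\cdots i_k$, take $Z_i=\sum_{j:\,i_j=i}E_{j,j+1}\in M_k(\C)$, where the $E_{j,j+1}$ are matrix units with indices modulo $k$. Only the cyclic rotations of $\alpha$ contribute, and the sum equals $k\tr(P_\alpha)$. Thus $\tr P^f_\alpha=\tr P^g_\alpha$ for all nonempty $\alpha$, and \eqref{trace} gives (2).
\end{proof}

Call $f$ \emph{normalized} if $f(e_i)=1$ for each standard basis vector $e_i$. Every polynomial symbol has exactly one normalized rescaling.

\begin{theorem}\label{factor}
Let $f$ and $g$ be polynomial symbols in $n$ variables. The rings $\A f$ and $\A g$ are isomorphic if and only if, after a permutation and rescaling of the variables of $g$, the principal factors of $f$ and $g$ are stably associated. If $f$ and $g$ are normalized, this happens if and only if some permutation $\sigma$ satisfies
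\[
m_f(\alpha)=m_g(\sigma(\alpha))\qquad\text{whenever }|\alpha|<|Q_f|+|Q_g| .
\]
\end{theorem}

\begin{proof}
The first claim combines Theorem \ref{ring} with Proposition \ref{comparable}. For normalized $f$, the series $\sum_kb_{i^k}x^k=(1-f(xe_i))^{-1}$ has radius of convergence $1$. So if $f$ and $g$ are normalized and $f$ is comparable to $g^{\sigma,\lambda}$, then all $\lambda_i=1$. The second claim now follows from Proposition \ref{comparable}(3).
\end{proof}

\begin{corollary}
For a polynomial symbol $f$, the ring $\A f$ is isomorphic to $\mathcal{A}_n$ if and only if the principal factor of $f$ has degree one.
\end{corollary}

\begin{proof}
Stable association preserves the degree, which gives necessity. Conversely, suppose that the principal factor is $1-\sum c_iX_i$. The closure of $\Sigma_f$ meets each positive coordinate axis, so all $c_i>0$. Then $f$ has the same principal factor as the symbol $\sum c_iX_i$.
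\end{proof}

\begin{example}
With $Y=X_1+X_2$, we have $1-f_{1/2}=(1-Y)(1+Y/2)$. So $\A{f_{1/2}}$ is similar to $\mathcal{A}_2$, which accounts for the completely bounded isomorphism noted in \cite{AL2}. By Theorem \ref{isometric}, the two spaces are not isometric.
\end{example}

\begin{example}
The two classifications differ for aspherical symbols as well. Let $p=1+X_1$ and $q=1+X_2+X_2^2$, and put $f=pq-1$ and $g=qp-1$. In commuting variables, $1-f$ and $1-g$ give the same irreducible cubic. So they are irreducible, and the symbols are aspherical. Since $\det(2I-AB)=\det(2I-BA)$, the polynomials $1-f$ and $1-g$ are stably associated, and $\A f$ is similar to $\A g$. A permutation-rescaling equivalence would have to fix both letters, because $X_2^2$ occurs in both symbols and $X_1^2$ in neither. But $X_1X_2$ occurs in $f$ and not in $g$. Hence the algebras are not isometric.
\end{example}

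\section{Hardy algebras}

We close by applying the method to $\Hardy f$. Only the existence of dual maps needs a new proof, since a character of $\Hardy f$ need not be determined by its values on the generators. For $f=X_1+\cdots+X_n$, the next two lemmas go back to Davidson and Pitts \cite{DP}.

\begin{lemma}\label{fibre}
Let $f$ be a polynomial symbol, and let $\chi$ be a character of $\Hardy f$ such that $z=(\chi(X_i))_i$ lies in $\D^1_f$. Then $\chi=\chi_z$.
\end{lemma}

\begin{proof}
Averaging over rotations has two standard consequences for a bounded left multiplication operator on $H_f$. Its homogeneous components have no larger norm than it does. It is also the weak operator limit of its Fej\'er means, so it belongs to $\Hardy f$.

Let $h\in\Hardy f$ and $k\geq1$. Write
\[
h=h_{<k}+\sum_{|\alpha|=k}X_\alpha h^\alpha,
\]
where $h_{<k}$ has degree less than $k$ and the $h^\alpha$ are formal series. By Lemma \ref{realization}(1), every polynomial $\xi$ satisfies
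\[
\sum_{|\alpha|=k}b_\alpha^{-1}\|h^\alpha\xi\|_2^2\leq K\|(h-h_{<k})\xi\|_2^2\leq K(k+1)^2\|h\|^2\|\xi\|_2^2 .
\]
So each $h^\alpha$ lies in $\Hardy f$, and the column $(b_\alpha^{-1/2}h^\alpha)_{|\alpha|=k}$ has norm at most $\sqrt K(k+1)\|h\|$. As $\chi$ is completely contractive,
\[
|\chi(h)-\chi_z(h_{<k})|^2\leq K(k+1)^2\|h\|^2\sum_{|\alpha|=k}b_\alpha|z_\alpha|^2 .
\]
The last sum decays geometrically in $k$, because $sz\in\D^1_f$ for some $s>1$. Letting $k\to\infty$ gives $\chi(h)=\chi_z(h)$.
\end{proof}

\begin{lemma}\label{hardydual}
If $f$ and $g$ are polynomial symbols, then every linear isomorphism or anti-isomorphism $\Phi:\Hardy f\to\Hardy g$ has a dual map.
\end{lemma}

\begin{proof}
The map $\varphi(z)=(\chi_z(\Phi(X_i)))_i$ is holomorphic from $\D^1_g$ into $\mathcal{D}_f(\C)$. Suppose that $w=\varphi(z_0)$ is a boundary point, so that $f(w\bar w)=1$. The polynomial $h=\sum a^f_\alpha\bar w_\alpha X_\alpha$ has norm at most one, by Proposition \ref{universal}. Hence $z\mapsto\chi_z(\Phi(h))$ has modulus at most one, and it equals $1$ at $z_0$. By the maximum principle it is constant. So $\Phi(h)=1+y$, where $y$ has no constant term, and $y\neq0$ because $h\neq1$.

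Let $\beta$ be a shortest word with $\widehat y(\beta)\neq0$. The coefficient of $X_\beta$ in $\Phi(h^j)=(1+y)^j$ is $j\,\widehat y(\beta)$. This contradicts $\|\Phi(h^j)\|\leq\|\Phi\|$.

Thus $\varphi$ maps into $\D^1_f$, and $\chi_z\circ\Phi=\chi_{\varphi(z)}$ by Lemma \ref{fibre}. The same argument for $\Phi^{-1}$ gives a holomorphic inverse of $\varphi$.
\end{proof}

\begin{theorem}\label{hardy}
Let $f$ and $g$ be polynomial symbols.
\begin{enumerate}
\item $\Hardy f$ and $\Hardy g$ are isomorphic as rings if and only if $f$ and $g$ are weakly equivalent, that is, if and only if the condition of Theorem \ref{factor} holds. They are then similar.
\item $\Hardy f$ and $\Hardy g$ are isometric as Banach spaces if and only if $f$ and $g$ are permutation-rescaling equivalent. They are then unitarily equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency is Observation \ref{easy}. Necessity in (1) follows from Lemma \ref{linear}, Lemma \ref{hardydual} and Proposition \ref{straighten}. For (2), the proofs of Lemma \ref{cartan}, Lemma \ref{noanti} and Theorem \ref{isometric} apply unchanged, with Lemma \ref{hardydual} in place of Lemma \ref{dual}.
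\end{proof}

Both lemmas of this section use the finiteness of the symbol. We do not know whether Theorem \ref{hardy} holds for all symbols, as Theorems \ref{ring} and \ref{isometric} do.

\end{document}
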